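\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\title{The integral Adams--Riemann--Roch theorem\\ in smooth $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\hch}{\widehat{\mathbf{ch}}}
\newcommand{\hs}{\hat{\mathbf{s}}}
\newcommand{\Td}{\mathbf{Td}}
\newcommand{\hTd}{\widehat{\mathbf{Td}}}
\newcommand{\hku}{\widehat{ku}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\proof}{\noindent{\it Proof.\quad}}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par\medskip}

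\begin{document}\maketitle

\begin{abstract}
Bunke proved a Riemann--Roch formula for the Adams operation $\hat\Psi^k$ in smooth $K$-theory which holds after inverting $k$. We show that it holds integrally, torsion included, after multiplication by $\prod_{p|k}p^{\lfloor d/(2p-2)\rfloor}$. Here $d$ is the dimension of the fibre plus the homotopy dimension of the base. This constant is optimal for all $k$ and $d$.

For closed $Spin^c$-bases we also find the optimal constant as a function of the two dimensions separately, provided that both are even and the fibre dimension is positive. For an $n$-dimensional fibre over a point it is the $k$-primary part of $\lfloor n/2\rfloor!$, for every $n$. The main tool is a Riemann--Roch theorem for a smooth lift of Adams' integral Chern character. We apply it to the $e$-invariant of bundles of framed manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

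The smooth (or differential) extension $\hat K$ of complex $K$-theory \cite{HS}, \cite{BS1} has a push-forward which is built from families of Dirac operators and their $\eta$-forms. A Riemann--Roch theorem for $\hat K$ is therefore a relation between spectral invariants.

Bunke \cite{Bu1} lifted the Adams operation $\Psi^k$ to an operation $\hat\Psi^k$ on $\hat K$. Let $\pi:E\to B$ be a proper submersion with $n$-dimensional fibres, compact base and a smooth $K$-orientation $o$. He constructed a class $\hat\rho^k(o)\in\hat K^0(E)[\frac1k]$ and proved \cite[Thm.~5.1]{Bu1} that
\begin{equation}\label{bunke}
\hat\Psi^k(\hat\pi_!x)=\hat\pi_!(\hat\rho^k(o)\cup\hat\Psi^kx)\qquad\mbox{in }\hat K^{*-n}(B)[\tfrac1k]\ .
\end{equation}
In degrees $\le0$ the operation $\hat\Psi^k$ is defined integrally, so $k$ is inverted only for the sake of $\hat\rho^k(o)$. But inverting $k$ discards all $k$-power torsion. In particular, (\ref{bunke}) controls an $\eta$-invariant only modulo the dense subgroup $\Z[\frac1k]\subset\R$.

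Since then Grady--Sati \cite{GS} have constructed Adams operations on smooth $KO$-theory, and Liu--Ma \cite{LM} have derived $\hat\Psi^k$ from a $\lambda$-ring structure on $\hat K^0$. To our knowledge no integral form of (\ref{bunke}) has been given. The known Riemann--Roch theorems for the smooth Chern character \cite{BS1}, \cite{FL}, \cite{Ho} have rational coefficients. Integral theorems exist in other settings. In algebraic geometry the Adams--Riemann--Roch formula is integral for closed immersions (see \cite{NN}), and Pappas \cite{Pa} proved a Grothendieck--Riemann--Roch theorem with explicit denominators. Madsen \cite{Ma} proved an integral topological theorem for surface bundles.

Throughout we fix $k\ge2$, and $p$ denotes a prime. We set
$$N_k(d):=\prod_{p|k}p^{\lfloor d/(2p-2)\rfloor}\ .$$
Our main result is the following theorem.

\begin{theorem}[Theorems \ref{main} and \ref{opt1}]\label{A}
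Assume that $B$ is homotopy equivalent to a $CW$-complex of dimension at most $b$, and let $N:=N_k(n+b)$. Then $N\hat\rho^k(o)$ has a lift $\hat\theta\in\hat K^0(E)$ such that
\begin{equation}\label{diag}
\xymatrix{\hat K^j(E)\ar[d]_{\hat\pi_!}\ar[rr]^{\hat\Psi^k}&&\hat K^j(E)\ar[d]^{\hat\pi_!(\hat\theta\cup\dots)}\\
\hat K^{j-n}(B)\ar[rr]^{N\hat\Psi^k}&&\hat K^{j-n}(B)}
\end{equation}
commutes for all $j\le0$. The constant is optimal. For all $k$ and $d$ there is an example with $n+b\le d$ in which (\ref{diag}) commutes for no class $\hat\theta$ at all, unless $N_k(d)$ divides $N$.
\end{theorem}

Inverting $k$ gives back (\ref{bunke}), which our proof uses at the primes not dividing $k$. If one prescribes the dimensions of fibre and base separately, then a finer answer appears. Let $v_p$ be the $p$-adic valuation. For $n+b=2r$ put
\begin{equation}\label{nu}
\nu_p(n,b):=\max_{s\in\Z,\ 0\le s\le b/2p}\Big(s+v_p\big((r-s(p-1))!\big)\Big)\ .
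\end{equation}

\begin{theorem}[Theorems \ref{fine} and \ref{opt2}, Proposition \ref{point}]\label{B}
Let $B$ be a closed $Spin^c$-manifold of dimension $b$, let $n\ge2$, and let $n+b$ be even. Then a lift $\hat\theta$ as in Theorem \ref{A} exists for $N=\prod_{p|k}p^{\nu_p(n,b)}$. If $n$ and $b$ are even, then this constant is optimal. If $B$ is a point, then for every $n$ the optimal constant is $\prod_{p|k}p^{v_p(\lfloor n/2\rfloor!)}$.
\end{theorem}

For example, $\nu_p(2,b)=\lfloor b/(2p-2)\rfloor$, so no constant depends on the fibre dimension alone. If $b>0$ and $n$ or $b$ is odd, then we obtain upper bounds, but we do not determine the optimum for the pair $(n,b)$. We also do not claim that $\hat\theta$ is natural in $\pi$.

The proofs rest on a Riemann--Roch theorem for a smooth lift of Adams' integral Chern character \cite{Ad1} (Theorem \ref{grr}). It is an analogue of the theorem of Pappas. We then obtain $\hat\theta$ by prescribing its pairings with cycles, a point of view taken in \cite{SS}. The use of rationally even classifying spaces, and the reduction to a flat bordism invariant, follow \cite{Bu1}, \cite{BS2}. The Steenrod operation arguments behind (\ref{nu}) are modelled on the relations among dual characteristic classes found by Massey \cite{Mas} and Brown--Peterson \cite{BP}.

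For a bundle of framed manifolds, \cite[Thm.~6.1]{Bu1} says that $(\hat\Psi^k-1)e(\pi)$ is annihilated by some power of $k$. In Theorem \ref{einv} we show that it is annihilated by $N_k(n+b+1)$, and that this is optimal.

\section{Adams operations and multipliers}

All manifolds are compact and may have boundary. A smooth extension has a curvature $R$, an underlying class $I$, an action $a$ of forms and an integration $\int$ over $S^1$, see \cite{BS2}. A class is flat if its curvature vanishes. Let $\beta\in K^{-2}$ be the Bott element, and let $\psi$ be the ring endomorphism of $\R[\beta,\beta^{-1}]$ with $\psi(\beta)=k\beta$. The construction in \cite[Sec.~3]{Bu1} gives natural additive operations $\hat\Psi^k$ on $\hat K^j$ for $j\le0$. They commute with $\int$ and satisfy
$$R\hat\Psi^k=\psi R\ ,\qquad\hat\Psi^ka=a\psi\ ,\qquad\hat\Psi^k(\beta x)=k\beta\hat\Psi^kx\ .$$

By a \emph{family} we mean a proper submersion $\pi:E\to B$ with a smooth $K$-orientation $o$. We use the following properties of $\hat\pi_!$ from \cite{BS1}. It refines the topological push-forward. It is compatible with $R$ and $a$ via $\int_{E/B}R(o)\wedge\dots$, and with pull-back and composition. It satisfies the projection formula. If $\pi$ is the fibrewise boundary of $W\to B$, then the bordism formula gives $\hat\pi_!(y_{|E})=\pm a(\int_{W/B}R(o_W)\wedge R(y))$. We use the same sign conventions for fibre integration in all theories, and we usually omit pull-backs from the notation.

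Let $\omega(o):=\psi R(o)/R(o)$. This is the curvature of $\hat\rho^k(o)$.

\begin{ddd}
An integer $N$ is a \emph{multiplier} of $\pi$ if there is a class $\hat\theta\in\hat K^0(E)$ with $R(\hat\theta)=N\omega(o)$ such that
\begin{equation}\label{rr}
\Delta(x):=N\hat\Psi^k\hat\pi_!x-\hat\pi_!(\hat\theta\cup\hat\Psi^kx)=0\qquad\mbox{for all }x\in\hat K^j(E)\ ,\ j\le0\ .
\end{equation}
It is a \emph{$p$-local multiplier} if there is such a class in $\hat K^0(E)_{(p)}$ for which (\ref{rr}) holds in $\hat K^*(B)_{(p)}$.
\end{ddd}

The condition on $R(\hat\theta)$ alone implies that $\Delta(x)$ is flat and that $\Delta\circ a=0$. Furthermore $\Delta(\beta x)=k\beta\Delta(x)$, so only the degrees $j=0,-1$ matter.

\begin{lem}\label{loc}
If $p^{e_p}$ is a $p$-local multiplier for every $p|k$, then $N=\prod_{p|k}p^{e_p}$ is a multiplier. For every multiplier $N$ one can choose $\hat\theta$ as a lift of $N\hat\rho^k(o)$.
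\end{lem}
\proof
Suppose that we have a solution of (\ref{rr}) with coefficients in a subring of $\Q$. We multiply it by an integer, invertible in this subring, such that $\hat\theta$ lifts to $\hat K^0(E)$. Then $\Delta$ factors over the finitely generated group $K^0(E)\oplus K^{-1}(E)$. Hence it is annihilated by a second such integer.

This gives multipliers $M_pp^{e_p}$ with $p\nmid M_p$. Applied to (\ref{bunke}) it gives a multiplier $k^L$ whose class $\hat\theta_1$ lifts $k^L\hat\rho^k(o)$. The multipliers form an ideal in $\Z$, so the first assertion follows.

The solutions of (\ref{rr}) for $N=0$ form a closed subgroup $G$ of the compact abelian Lie group of flat classes in $\hat K^0(E)$. So $G$ is the product of a torus and a finite group, and $G\to G[\frac1k]$ is surjective. If $\hat\theta$ belongs to $N$, then $k^L\hat\theta-N\hat\theta_1\in G$. Hence $\hat\theta-N\hat\rho^k(o)\in G[\frac1k]$, and we subtract a preimage of this element from $\hat\theta$.
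\hB

Equation (\ref{rr}) can be solved separately on each component of $E$. In the proofs of the upper bounds we may thus assume that $E$ and $B$ are connected.

\section{The lift of the integral Chern character}

In this and the next two sections we fix a prime $p|k$. We put $\Lambda:=\Z_{(p)}$ and $\T:=\R/\Lambda$, and we consider the graded ring
$$A:=\bigoplus_{i\ge0}A_i\ ,\qquad A_i:=p^{-\lfloor i/(p-1)\rfloor}\Lambda\beta^i\ .$$
Since $p|k$, we have $\psi(A)\subseteq\Lambda[\beta]$.

Write $i=s(p-1)+t$ with $0\le t<p-1$. Let $P^s$ be the reduced power ($Sq^{2s}$ if $p=2$), and let $\chi$ be the conjugation of the Steenrod algebra. Adams \cite{Ad1} constructed classes $\gamma_i\in H^{2i}(ku;\Lambda)$ on the connective $K$-theory spectrum. Their rational images are $p^s\,\mathrm{ch}_i$, and
\begin{equation}\label{adams}
\gamma_i\equiv\chi(P^s)\gamma_t\pmod p\ .
\end{equation}
Moreover, the torsion of $H^*(ku;\Lambda)$ is annihilated by $p$ \cite[III.16]{Ad2}. The classes $p^{-s}\beta^i\gamma_i$ define a lift $\ch:ku\to HA$ of the Chern character.

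We recall why $\ch$ is multiplicative. The torsion of $H^*(ku\wedge ku;\Lambda)$ is annihilated by $p$ as well. So it suffices to check the product formula rationally, where it is clear, and modulo $p$. It holds for the $\gamma_t$, since there is no torsion below degree $2p-2$. The product of the generators of $A_i$ and $A_{i'}$ is the generator of $A_{i+i'}$ if $t+t'<p-1$, and $p$ times this generator otherwise. Now apply (\ref{adams}) and the Cartan formula. For $p=2$ the odd terms drop out because $\chi(Sq^{2s+1})\gamma_0=\chi(Sq^{2s})Sq^1\gamma_0=0$.

For a graded $\Lambda$-submodule $D\subset\Q[\beta]$ let
$$\widehat{HD}^j(M):=\bigoplus_i\hat H^{j+2i}(M;D_i)$$
be the group of differential characters \cite{CS}. For their products and fibre integration see \cite{BB}. Homomorphisms and pairings of coefficients act on these groups and commute with fibre integration. Let $\hku$ be the Hopkins--Singer extension of $ku$, which is multiplicative \cite{Up}. The following lemma isolates an argument of \cite{Bu1}.

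\begin{lem}\label{rigid}
Consider the functor of tuples consisting of finitely many classes in $\hku$ of fixed even degrees and finitely many $Spin^c$-bundles with connection of fixed ranks. Let $F$ be a natural transformation from this functor to an even-degree group of $\hat K$ or $\widehat{HD}$. If $I\circ F=0$ and $R\circ F=0$, then $F=0$.
\end{lem}
\proof
By the homotopy formula, $F$ depends only on the topological type of a tuple on $M$. This type is classified by a map to a space without odd real cohomology, whose components are simply connected and of finite type. By \cite[Prop.~2.1]{BS2} the map factors over a manifold $M'$ without odd real cohomology in degrees $\le\dim M$. On $M'$ the value of $F$ is $a(\alpha)$ for a closed odd form $\alpha$, and the pull-back of $\alpha$ to $M$ is exact.
\hB

A map of spectra induces a natural transformation of Hopkins--Singer extensions compatible with $R$, $I$, $a$ and $\int$, see \cite[Sec.~4]{HS}, \cite[Sec.~4.4]{BNV}. By the uniqueness theorems of \cite{BS2} we obtain transformations
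$$\hku\to\hat K\ ,\qquad\hch:\hku\to\widehat{HA}\ .$$
Both are multiplicative. In even degrees this follows from Lemma \ref{rigid}. An odd class $x$ can be written as $\int\hat e\times x$, where $\hat e\in\hku^1(S^1)$ has curvature $dt$ and vanishes at the base point. This reduces the general case to the even one.

A comparison of the exact sequences of the two extensions shows that $\hku^j\to\hat K^j$ is bijective for $j\le1$. For $j=2$ it is injective, and its image consists of the classes of rank zero. We use these identifications freely. In particular, $\hat\pi_!$ maps $\hku^j(E)$ to $\hku^{j-n}(B)$ if $j\le n+2$. For $\epsilon\in\{0,1\}$ we set
$$\Psi_\epsilon:=\beta^{-\epsilon}\hat\Psi^k\beta^\epsilon:\hku^j\to\hku^j\ ,\qquad j\le2\epsilon\ .$$
Then
\begin{equation}\label{chpsi}
\hch\circ\Psi_\epsilon=k^\epsilon\psi\circ\hch\ .
\end{equation}
Indeed, in even degrees the topological identity holds because the cohomology of $BU$ is torsion-free, and Lemma \ref{rigid} applies. The odd case follows by integration.

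For a $Spin^c$-bundle $V\to M$ define $\Td(V)\in HA^0(M)$ by $\ch(U^{ku}_V)=\Td(V)^{-1}U^H_V$, where $U_V^{ku}$ and $U_V^H$ are the Thom classes. Its real image is the class $\hat{\mathbf A}^c(V)$ of \cite{Bu1}. A connection $\tilde\nabla$ gives a Cheeger--Simons lift $\hTd(\tilde\nabla)$. It is stable and multiplicative by Lemma \ref{rigid}. If the orientation $o$ is represented by $(g^{T^v\pi},T^h\pi,\tilde\nabla,\sigma)$, then we put
$$\hTd(o):=\hTd(\tilde\nabla)-a(\sigma)\in\widehat{HA}^0(E)\ .$$
Its curvature is $R(o)$, and by the homotopy formula it does not depend on the representative. The composition of two orientations is defined by transgression to the direct sum connection \cite[Def.~3.21]{BS1}. Hence the homotopy formula also gives $\hTd(o_1\circ o_2)=\hTd(o_1)\cup\hTd(o_2)$.

\begin{theorem}\label{grr}
For $x\in\hku^j(E)$ with $j\le n+2$ we have
$$\hch(\hat\pi_!x)=\int_{E/B}\hTd(o)\cup\hch(x)\qquad\mbox{in }\widehat{HA}^{j-n}(B)\ .$$
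\end{theorem}
\proof
Let $\delta_\pi(x)$ be the difference of the two sides. It is flat and vanishes on the image of $a$, so it depends only on $I(x)$. On a fibrewise boundary, the bordism formula and Stokes' formula for characters express both sides by the same form. Thus $\delta_\pi(x)$ is a bordism invariant. In particular it depends only on the topological orientation.

\emph{Tori.} For $S^1\times B\to B$ with the bounding spin structure we have $\hat\pi_!=\int$. We also have $\hTd(o)=1$, since $\Td_1=c_1/2$ vanishes universally for spin bundles. As $\hch$ commutes with $\int$, we get $\delta_\pi=0$ for all trivial torus bundles.

\emph{Sphere bundles.} Let $V\to E$ be a $Spin^c$-bundle of even rank $l$, and let $q:S:=S(V\oplus\R)\to E$. Let $\hat U\in\hku^l(S)$ lift the Gysin image $U$ of $1$ under the section given by a pole. After adding a class $a(\alpha)$ we may assume that $\hat q_!\hat U=1$. The class $\delta_q(\hat U)$ is flat and depends naturally on $V$ alone. Its underlying class vanishes by the definition of $\Td$. So $\delta_q(\hat U)=0$ by Lemma \ref{rigid}, that is,
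$$\int_{S/E}\hTd(o_q)\cup\hch(\hat U)=1\ .$$
The composition and projection formulas now give $\delta_{\pi\circ q}(\hat U\cup x)=\delta_\pi(x)$.

\emph{The general case.} We use the bordism familiar from geometric $K$-homology \cite{BD}. Choose a fibrewise embedding $\iota:E\to E':=T^{n+l}\times B$ with $l$ even, and let $V$ be its normal bundle. Remove an open tubular neighbourhood of $\{\frac12\}\times\iota(E)$ from $[0,1]\times E'$. The result $W$ is a fibrewise $Spin^c$-bordism with boundary components $\{0\}\times E'$, $\{1\}\times E'$ and $S$. The part of $[0,\frac12]\times\iota(E)$ in $W$ is a submanifold with normal bundle $V$. The Gysin image of $I(x)$ from this submanifold restricts on the three boundary components to $\iota_!I(x)$, $0$ and $U\cup I(x)$. Therefore $\delta_{\pi\circ q}(\hat U\cup x)=0$ by the torus case.
\hB

\section{The index theorem}

For a closed $Spin^c$-manifold $Y$ we choose a smooth $K$-orientation $o_Y$ and write $\int^K_Y$ for the push-forward to a point. On classes of degree $\dim Y+1-2r$ it takes values in $(\R/\Z)\beta^r$. We drop $\beta^r$ and consider these values in $\T$.

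We need two standard facts. First, for a manifold $X$ we have
\begin{equation}\label{dual}
\hat K^j_{flat}(X)_{(p)}\cong\Hom(K_{j-1}(X),\T)\ .
\end{equation}
For $g:Y\to X$, the value of $f$ on $g_*(I(y)\cap[Y])$ is $\pm\int_Y^Kg^*f\cup y$. This is the universal coefficient theorem combined with the index theorem for $K\R/\Z$, see \cite{Lo}, \cite[Sec.~8.2]{FL}.

Second, there is the exact sequence
$$H_{i+3}(X)\to ku_i(X)\stackrel{\beta}{\to}ku_{i+2}(X)\to H_{i+2}(X)\ .$$
If $H_*(X;\Z)$ vanishes above degree $d$, it shows that
\begin{equation}\label{bott}
ku_i(X)\to K_i(X)\mbox{ is injective for }i\ge d-2\mbox{ and bijective for }i\ge d-1\ .
\end{equation}

\begin{lem}\label{rep}
Assume that $H_*(X;\Z)$ vanishes above degree $2r+1$. Let $g:Y\to X$ be a map from a closed $Spin^c$-manifold which is bijective on $ku_{2r-1}$ and $ku_{2r}$. Let $\omega$ be a closed form of total degree zero on $X$. Let $G\subseteq\hku^{\dim Y+1-2r}(Y)$ be a subgroup containing the image of $a$, and let $\varphi:G\to\T$ be a homomorphism such that
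$$\varphi(a(\alpha))=\int_YR(o_Y)\wedge\omega\wedge\alpha\qquad\mbox{for all }\alpha\ .$$
Then there is $\hat\theta\in\hat K^0(X)_{(p)}$ with $R(\hat\theta)=\omega$ and $\varphi(y)=\int_Y^K\hat\theta\cup y$ for all $y\in G$.
\end{lem}
\proof
By Poincar\'e duality and (\ref{bott}) we have $ku^{\dim Y-2r}(Y)\cong K_{2r}(X)$. The map $a$ annihilates the Chern characters of the elements of this group. Hence $[\omega]$ takes values in $\Lambda$ on $K_{2r}(X)$. By the universal coefficient theorem it is the Chern character of an element of $K^0(X)_{(p)}$. So there is $\hat\theta_0\in\hat K^0(X)_{(p)}$ with curvature $\omega$.

The homomorphism $\varphi-\int^K_Y\hat\theta_0\cup\dots$ factors over $I(G)$. By (\ref{bott}) this is a subgroup of $ku_{2r-1}(X)\subseteq K_{2r-1}(X)$. Since $\T$ is divisible, the homomorphism extends to $K_{2r-1}(X)$. We add to $\hat\theta_0$ the corresponding flat class from (\ref{dual}).
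\hB

\begin{theorem}\label{main}
If $B$ is homotopy equivalent to a $CW$-complex of dimension at most $b$, then $N_k(n+b)$ is a multiplier of $\pi$.
\end{theorem}
\proof
Increasing $b$ by one if necessary, we can assume that $n+b=2r+1$. This does not change $N_k(n+b)$. By Lemma \ref{loc} we must show that $N:=p^{\lfloor r/(p-1)\rfloor}$ is a $p$-local multiplier.

Let $Z$ be the boundary of a regular neighbourhood of $B$ in a Euclidean space of large dimension. It is a closed $Spin^c$-manifold, and the retraction $Z\to B$ is as highly connected as we wish. The same holds for $Y:=Z\times_BE\to E$. We give $Y$ the composite orientation and put $l:=\dim Y+1-2r$.

Multiplication by $N$ defines a map $\R\beta^r/A_r\to\T$. Theorem \ref{grr} for $Z\to*$ therefore gives
\begin{equation}\label{onZ}
N\int_Z^Kv=N\int_Z\hTd(o_Z)\cup\hch(v)\in\T\ ,\qquad v\in\hku^{\dim Z+1-2r}(Z)\ .
\end{equation}
We define $\varphi:\hku^l(Y)\to\T$ by
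$$\varphi(y):=N\int_Y\hTd(o_Z)\cup\psi\hTd(o)\cup\hch(y)\ .$$
Since $R(o_Y)=R(o_Z)\wedge R(o)$, Lemma \ref{rep} applies with $X=E$ and $\omega=N\omega(o)$. Let $\hat\theta$ be the resulting class.

Let $x\in\hku^j(E)$ with $j\le2\epsilon$, and let $z\in\hku^{l-j}(Z)$. Using (\ref{chpsi}), Theorem \ref{grr} for $\pi$, and (\ref{onZ}), we calculate
\begin{eqnarray*}
\int_Z^Kz\cup\hat\pi_!(\hat\theta\cup\Psi_\epsilon x)&=&\varphi(z\cup\Psi_\epsilon x)\\
&=&N\int_Z\hTd(o_Z)\cup\hch(z)\cup k^\epsilon\psi\int_{E/B}\hTd(o)\cup\hch(x)\\
&=&N\int_Z\hTd(o_Z)\cup\hch(z\cup\Psi_\epsilon\hat\pi_!x)\\
&=&N\int_Z^Kz\cup\Psi_\epsilon\hat\pi_!x\ .
\end{eqnarray*}
We have $ku^{l-j}(Z)\cong ku_{b-2+j}(B)$. So the flat class $\Delta(\beta^\epsilon x)$, viewed as a character by (\ref{dual}), vanishes on the image of $ku_{b-2+j}(B)$.

Take $\epsilon=1$ and $j\in\{1,2\}$. Then this image is all of $K_{b-2+j}(B)$ by (\ref{bott}). Hence $\Delta$ vanishes on $\hat K^{-1}(E)$ and on the classes of rank zero in $\hat K^0(E)$.

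It remains to treat $x=1$, for which we take $\epsilon=j=0$. We see that $\Delta(1)$ is a character of $ku_b(B)/\beta\,ku_{b-2}(B)$. This is a subgroup of the free abelian group $H_b(B;\Z)$. The character therefore extends to $H_b(B;\Z)$ and lifts to $\R$. Thus $\Delta(1)=a(\alpha)$ for a closed $b$-form $\alpha$, where we suppress a power of $\beta$.

Let $\mathcal H^n$ be the local system of the top real cohomology of the fibres. Fibre integration
$$H^{n+b}(E;\R)=H^b(B;\mathcal H^n)\to H^b(B;\R)$$
is surjective, because $\mathcal H^n\to\R$ is surjective and $H^b(B;-)$ is right exact. Choose a closed form $\gamma$ whose class maps to $[\alpha]$. Since $E$ has no cohomology above degree $n+b$, we get $\hat\pi_!(a(\gamma)\cup\hat\Psi^kx)=\rk(x)a(\alpha)$ for $x\in\hat K^0(E)$, and zero for $x\in\hat K^{-1}(E)$. So $\hat\theta+a(\gamma)$ solves (\ref{rr}).
\hB

\section{Closed $Spin^c$-bases}

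If $B$ is a closed $Spin^c$-manifold, then we can take $Z=B$. The test classes then have degree $0$ or $1$, and their Chern characters have only factorial denominators. Let
$$\Gamma:=\bigoplus_{l\ge0}\Gamma_l\ ,\qquad\Gamma_l:=\frac1{l!}\Lambda\beta^l\ .$$
This is a ring with $\Lambda[\beta]\subseteq\Gamma\subseteq A$. In degree $1$ the lift constructed below is additive only up to $2$-torsion, which explains the form of (\ref{s2}).

\begin{lem}\label{slem}
For $j=0,1$ the transformation $\hch$ has a lift $\hs:\hat K^j\to\widehat{H\Gamma}^j$, natural as a transformation of set-valued functors, such that $\hs\circ a=a$ and
\begin{eqnarray}
\hs(\Psi_jx)&=&k^j\psi\,\hch(x)\ ,\label{s1}\\
\hs(y+z\cup\Psi_jx)&=&\hs(y)+\hs(z)\cup\hs(\Psi_jx)\ .\label{s2}
\end{eqnarray}
Here $x\in\hat K^j$, $y\in\hat K^1$ and $z\in\hat K^{1-j}$. In (\ref{s2}) we require $\rk(x)=0$ if $j=0$.
\end{lem}
\proof
The Chern classes have natural lifts $\hat c_l$ to $\hat K^0$ which satisfy the Whitney formula \cite{Bu2}. Let $\hat s_l$ be their Newton polynomials. On $\hat K^0$ we put $\hs:=\rk+\sum_{l\ge1}\beta^l\hat s_l/l!$. By Lemma \ref{rigid} it lifts $\hch$ and satisfies (\ref{s1}).

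Let $y\in\hat K^1(M)$, and let $\hat e_H\in\hat H^1(S^1;\Z)$ be the analogue of $\hat e$. The class $\hat c_{l+1}(\beta\hat e\times y)$ vanishes on $\{1\}\times M$, and its curvature is the product of $dt$ and a form on $M$. By the K\"unneth formula for flat classes it equals $(-1)^l\hat e_H\times\hat t_l(y)$ for a unique $\hat t_l(y)\in\hat H^{2l+1}(M;\Z)$. We put $\hs(y):=\sum_{l\ge0}\beta^l\hat t_l(y)/l!$. In both degrees $R\circ\hs=R$ and $\hs(0)=0$, so $\hs\circ a=a$ by the homotopy formula.

Since $2\hat e_H\cup\hat e_H=0$, the Whitney formula shows that $\hs$ is additive on $\hat K^1$ up to flat $2$-torsion classes in the components $l\ge1$. For odd $p$ such classes vanish. For $p=2$ they map to zero in $\widehat{HA}$, because $\Gamma_l\subseteq2A_l$ for $l\ge1$.

Now consider a natural transformation, in variables from $\hat K^0$ and $\hat K^1$, with flat values in $\widehat{H\Gamma}^1$ or $\widehat{HA}^1$. It is homotopy invariant. Hence it is given by characters of the even homology of a product of copies of $\Z\times BU$ and $U$. Suppose that there is exactly one odd variable, and that the transformation is additive in it. Then it vanishes, since the Pontryagin ring $H_*(U)$ is exterior on odd generators.

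This principle shows that $\hs$ lifts $\hch$ on $\hat K^1$, and that $2\hs(z\cup x)=2\hs(z)\cup\hs(x)$. Consequently the flat transformation
$$F(y,z,x):=\hs(y+z\cup x)-\hs(y)-\hs(z)\cup\hs(x)$$
satisfies $2F=0$. For odd $p$ it vanishes. For $p=2$ it is given by characters of the homology modulo $2$. In this case $k$ is even, so $\Psi_0$ and $\Psi_1$ induce zero on the reduced homology modulo $2$ of $BU$ and $U$, respectively. Therefore $F(y,z,\Psi_jx)=F(y,z,0)=0$, which is (\ref{s2}).

Taking $z=1$ in (\ref{s2}) we see that $\hs\circ\Psi_1$ is additive. The same principle then gives (\ref{s1}) for $j=1$.
\hB

For the next two statements let $B$ be a closed $Spin^c$-manifold of dimension $b$, let $n\ge2$ and $n+b=2r$, and put $\nu:=\nu_p(n,b)$. For $0\le2i\le b+1$ and $s=\lfloor i/(p-1)\rfloor$ define
$$\lambda_i:=\left\{\begin{array}{ll}s&\mbox{if }2sp\le b\ ,\\ s-1&\mbox{if }2sp>b\ .\end{array}\right.$$
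Let $D\subset A$ be the $\Lambda$-span of the elements $p^{-\lambda_i}\beta^i$ for these $i$.

\begin{lem}\label{wu}
The class $\hTd(o_B)$ is the image of a class $\hat\tau\in\widehat{HD}^0(B)$. Furthermore, $\lambda_i+v_p((r-i)!)\le\nu$ for $0\le2i\le b+1$.
\end{lem}
\proof
We have $\hat H^{2i}(B)=0$ for $2i>b+1$. A character with coefficients in $A_i$ lifts to coefficients in $pA_i$ if its underlying class vanishes modulo $p$. So let $\tau_i\in H^{2i}(B;\F_p)$ be the reduction of $\Td_i(TB)$, and write $i=s(p-1)+t$. We must show that $\tau_i=0$ if $2sp>b$.

Let $U$ be the Thom class of the normal bundle of $B$. By (\ref{adams}) we have $\tau_iU=\chi(P^s)(\tau_tU)$. The top class of the Thom space is spherical, and hence
$$\langle w\tau_i,[B]\rangle=\langle P^s(w)\tau_t,[B]\rangle\qquad\mbox{for }w\in H^{b-2i}(B;\F_p)\ .$$
If $2sp>b$, then $\deg w<2s$ and $P^sw=0$. Poincar\'e duality gives $\tau_i=0$.

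For the inequality put $M:=r-s(p-1)\ge r-i\ge0$. If $2sp\le b$, it follows from (\ref{nu}). Otherwise let $s_0:=\lfloor b/2p\rfloor$. From $2s(p-1)\le b+1\le2p(s_0+1)$ we get $s-s_0-1\le s/p$. Let $p^c$ be the largest power of $p$ not exceeding $s$. Then $p^c>s/p$, so $0\le s-p^c\le s_0$. Since $v_p(((p-1)p^c)!)=p^c-1$, we conclude that
$$\nu\ge s-p^c+v_p\big((M+(p-1)p^c)!\big)\ge s-1+v_p(M!)\ .$$
\hB

\begin{theorem}\label{fine}
Under these assumptions $\prod_{p|k}p^{\nu_p(n,b)}$ is a multiplier of $\pi$.
\end{theorem}
\proof
We show that $N:=p^\nu$ is a $p$-local multiplier. By Lemma \ref{wu} we have $N(D\Gamma)_r\subseteq\Lambda\beta^r$. So we can define a map $\varphi:\hat K^1(E)\to\T$ by
$$\varphi(y):=N\int_E\hat\tau\cup\psi\hTd(o)\cup\hs(y)\ .$$
For $j\in\{0,1\}$, $x\in\hat K^j(E)$ and $z\in\hat K^{1-j}(B)$ we claim that
\begin{equation}\label{claim}
N\int_E\hat\tau\cup\psi\hTd(o)\cup\hs(z)\cup\hs(\Psi_jx)=N\int_B^Kz\cup\Psi_j\hat\pi_!x\ .
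\end{equation}

Write $\hat\pi_!x=\beta^\mu w$ with $w\in\hat K^{j'}(B)$ and $j'\in\{0,1\}$. Put $w':=\Psi_{j'}w$ and $\kappa:=j+\mu-j'=(n+j-j')/2$. As $n\ge2$, we have $\mu\ge1$ and $\kappa\ge1$. By the definition of $\Psi_j$ and by (\ref{s1}),
$$\Psi_j\hat\pi_!x=k^\kappa\beta^\mu w'\ ,\qquad k^j\psi\,\hch(\hat\pi_!x)=k^\kappa\beta^\mu\,\hs(w')\ .$$
By (\ref{s1}) and Theorem \ref{grr}, the left-hand side of (\ref{claim}) is therefore
$$Nk^\kappa\int_B\hat\tau\cup\hs(z)\cup\hs(w')\ .$$
This integral has coefficients in degree $r':=r-\mu$, and $2r'=b+j-j'\le b+1$. Lemma \ref{wu} gives $\lfloor r'/(p-1)\rfloor\le\lambda_{r'}+1\le\nu+1$. Thus multiplication by $Nk^\kappa$ factors over $\R\beta^{r'}/A_{r'}$. In this group the integral becomes $\int_B\hTd(o_B)\cup\hch(z\cup w')$. By Theorem \ref{grr} this is the image of $\int^K_Bz\cup w'$, and (\ref{claim}) follows.

Let $G\subseteq\hat K^1(E)$ be generated by all products $z\cup\Psi_jx$ as above. It contains the image of $a$, as one sees by taking $z=1$ and $j=1$. Every $y\in G$ can be written as $y=z_0+\sum_iz_i\cup\Psi_{j_i}x_i$, where the $x_i$ are odd or of rank zero. By (\ref{s2}) and (\ref{claim}),
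$$\varphi(y)=N\int_B^K\Big(z_0\cup\Psi_0\hat\pi_!1+\sum_iz_i\cup\Psi_{j_i}\hat\pi_!x_i\Big)\ .$$
In particular $\varphi$ is additive on $G$. Lemma \ref{rep}, with $X=Y=E$ and $\omega=N\omega(o)$, gives a class $\hat\theta$ such that $\int_B^Kz\cup\Delta(\beta^jx)=0$ for all $x$ and $z$. By (\ref{dual}) and Poincar\'e duality on $B$ we get $\Delta=0$.
\hB

If $n+b$ is odd, then one gets a multiplier by applying the theorem to $S^1\times E\to S^1\times B$ and restricting to $B$. Over a point one can do better.

\begin{prop}\label{point}
If $B$ is a point and $n=2m+1$, then $\prod_{p|k}p^{v_p(m!)}$ is a multiplier.
\end{prop}
\proof
Let $N:=p^{v_p(m!)}$ and $r:=m+1$. Suppose that $x\in\hat K^0(E)$ satisfies $\hat\Psi^kx=0$. We first show that $N\psi\,\hch(x)=0$ with coefficients in $\Lambda[\beta]$.

We have $\rk(x)=0$. By Lemma \ref{rigid} we also have $k^l\hat c_l(x)=0$ and $k^l\hat s_l(x)=0$, and the $l$-th component of $\psi\,\hch(x)$ is $(k^l/l!)\hat s_l(x)$. For $l\le m$ this component is annihilated by $N$. For $l>r$ it vanishes for dimension reasons. For $l=r$ Newton's formula gives
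$$\frac{k^r}{r}\hat s_r(x)=\pm k^r\hat c_r(x)+\sum_{0<i<r}\pm\frac{k^r}{r}\,\hat c_i(x)\cup\hat s_{r-i}(x)\ .$$
Every term vanishes, since $k^{\max(i,r-i)}/r\in\Lambda$. So the $r$-th component is annihilated by $N$ as well.

Applying $N\psi$ to Theorem \ref{grr} we get $Nk^r\int^K_Ex=0$ in $\T$. Hence $\varphi(\hat\Psi^kx):=Nk^r\int_E^Kx$ is a well-defined homomorphism on $G:=\hat\Psi^k\hat K^0(E)$. It satisfies the assumptions of Lemma \ref{rep} with $X=Y=E$ and $\omega=N\omega(o)$. The resulting class solves (\ref{rr}) in degree $0$, because $\hat\Psi^k$ acts on $\hat K^{-n}(*)$ by $k^r$. In degree $-1$ the class $\Delta(x)$ is flat and lies in $\hat K^{-n-1}(*)\cong\Z$, so it vanishes.
\hB

\section{Optimality of the constants}

We first observe that, in the examples below, the condition on $R(\hat\theta)$ follows from (\ref{rr}). Let $\eta:=R(o)\wedge(N\omega(o)-R(\hat\theta))$. Inserting all real multiples of $x=a(\alpha)$ in (\ref{rr}), we see that $\int_{E/B}\eta\wedge\alpha$ is exact for every form $\alpha$. We can multiply $\alpha$ by any function on $B$. So these integrals vanish below the top degree, and also in the top degree if $B$ is closed and orientable. Hence $\eta=0$ if $B$ is closed and orientable, or if $n=0$ and $\dim B$ is odd.

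It therefore suffices to bound multipliers from below. By taking disjoint unions we can treat one prime $p|k$ at a time.

\begin{theorem}\label{opt1}
For every $r\ge1$ there is a family with $n=0$ and a base of homotopy dimension $2r$ all of whose multipliers are divisible by $p^{\lfloor r/(p-1)\rfloor}$.
\end{theorem}
\proof
Let $B$ be the lens space $L=S^{2r+1}/(\Z/p)$ with an open ball removed. Let $E\subset S^{2r+1}$ be its preimage, with the trivial orientation. Then $E$ is homotopy equivalent to a wedge of $2r$-spheres. So $K^0(E)$ is torsion-free, and $I(\hat\theta)=N$.

The ring $K^0(L)=\Z[t]/(t^p-1,(t-1)^{r+1})$ injects into $K^0(B)$. We have $\pi_!1=1+t+\dots+t^{p-1}$ and $\Psi^k\pi_!1=p$. Thus (\ref{rr}) for $x=1$ gives
$$N(p-1-t-\dots-t^{p-1})=0\ .$$
Map $t$ to a primitive $p$-th root of unity $\zeta$. Then $Np\in(\zeta-1)^{r+1}\Z[\zeta]$, so $(p-1)(v_p(N)+1)\ge r+1$. This means that $v_p(N)\ge\lfloor r/(p-1)\rfloor$.
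\hB

Together with Theorem \ref{main} and Lemma \ref{loc} this proves Theorem \ref{A}.

For the remaining examples consider $f(u):=ku/((1+u)^k-1)$. We have
$$f(u)^{-1}=\sum_{l\ge1}\frac1l\binom{k-1}{l-1}u^{l-1}\ .$$
The inequality $v_p(l)\le(l-1)/(p-1)$ is an equality only for $l=1,p$, and $\binom{k-1}{p-1}\equiv1$ modulo $p$. So if $\varpi^{p-1}=p$, then $f(\varpi u)$ has coefficients in $\Z_{(p)}[\varpi]$ and
\begin{equation}\label{fcong}
f(\varpi u)\equiv(1+u^{p-1})^{-1}\pmod\varpi\ .
\end{equation}

Assume that $H^*(E;\Z)$ is torsion-free and that $T^v\pi$ is stably a sum of complex line bundles with Chern classes $\xi_i$. Define classes $\bar q_j\in H^{2j(p-1)}(E;\F_p)$ by
$$\bar q=\sum_j\bar q_j:=\prod_i(1+\xi_i^{p-1})^{-1}\ .$$

\begin{lem}\label{qbar}
If $\bar q_j\ne0$, then every multiplier $N$ is divisible by $p^j$.
\end{lem}
\proof
Let $u_i\in K^0(E)$ have Chern character $e^{-\xi_i}-1$. The curvature condition gives $I(\hat\theta)=N\prod_if(u_i)$. Write $\prod_if(u_i)=\sum_lF_l$ with $F_l$ homogeneous of degree $l$ in the $u_i$. By (\ref{fcong}), $p^jF_l\in pK^0(E)_{(p)}$ for $l<j(p-1)$. Moreover $p^jF_{j(p-1)}$ is $p$-integral, and its leading term in the skeleton filtration reduces to $\bar q_j$.

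Suppose that $v_p(N)<j$. Then $p^j\prod_if(u_i)\in pK^0(E)_{(p)}$. Therefore $p^jF_{j(p-1)}$ is divisible by $p$ modulo higher filtration. The graded pieces of the filtration are the torsion-free groups $H^{2l}(E)$, so this forces $\bar q_j=0$.
\hB

\begin{lem}\label{block}
Let $m\ge1$ and $0\le s\le i$, and assume that $m+i=p^c$. Put $h:=i+s(p-1)$ and $j:=s+(p^c-1)/(p-1)$. Then there is a $\CP^m$-bundle over a closed complex manifold of complex dimension $h$ which satisfies the assumptions above and has $\bar q_j\ne0$.
\end{lem}
\proof
Let $\sigma_i(x,y):=(x^{i+1}-y^{i+1})/(x-y)\in\F_p[x,y]$. Let $P$ be the total reduced power, so that $Px=x+x^p$ and $Py=y+y^p$. We first show that $P^s\sigma_i\ne0$.

Expand $P\sigma_i$ using $P(x-y)=(x-y)(1+(x-y)^{p-1})$. This gives
$$(P^s\sigma_i)(x,x-1)=(-1)^s\big(g(x)-g(x-1)\big)\ ,\qquad g(x):=\sum_{t\le s}(-1)^t\binom{i+1}{t}x^{i+1+t(p-1)}\ .$$
If this vanished, then the non-zero polynomial $g$ would have a zero of order $i+1$ at every point of $\F_p$. This is impossible, since $\deg g\le i+1+s(p-1)<p(i+1)$.

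Choose a monomial $x^{h_1}y^{h_2}$ which occurs in $P^s\sigma_i$. Let $B:=\CP^{h_1}\times\CP^{h_2}$ and $E:=\mathbb P(L_1\oplus L_2\oplus\C^{m-1})$, where $L_1$ and $L_2$ are the Hopf bundles, with Chern classes $x$ and $y$. For $\xi:=c_1(\mathcal O(1))$ we have $\pi_!\xi^{m+l}=\pm\sigma_l(x,y)$.

The Riemann--Roch formula for $P$ \cite{AH} states that $\pi_!(\bar q\,Pw)=P\pi_!w$. We apply it to $w:=\sum_{l\ge0}(-1)^l\xi^{p^l}$, for which $Pw=\xi$. We get
$$\pi_!(\bar q\,\xi)=\sum_{p^l\ge m}\pm P\sigma_{p^l-m}\ .$$
The $l$-th summand has polynomial degrees between $p^l-m$ and $p(p^l-m)$. Since $i\le h\le pi$ and $m\ge1$, only $l=c$ contributes in degree $h$. So $\int_E\bar q\,\xi=\pm\int_BP^s\sigma_i\ne0$. Finally note that $m+h-1=j(p-1)$.
\hB

\begin{theorem}\label{opt2}
Let $n=2m\ge2$ and $b=2h$. There is a family with $n$-dimensional fibres over a closed $Spin^c$-manifold of dimension $b$ all of whose multipliers are divisible by $p^{\nu_p(n,b)}$. There is also a closed $Spin^c$-manifold of dimension $2m+1$ all of whose multipliers over a point are divisible by $p^{v_p(m!)}$.
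\end{theorem}
\proof
Let $s$ realize the maximum $\nu$ in (\ref{nu}). Put $i:=h-s(p-1)$, so that $s\le i$. Write $m+i=p^{c_1}+\dots+p^{c_l}$, where $l$ is the sum of the $p$-adic digits of $m+i$. By Legendre's formula,
$$\nu=s+\sum_{t=1}^l\frac{p^{c_t}-1}{p-1}=\frac{m+h-l}{p-1}\ .$$

Suppose that $l\le m$. Choose $1\le m_t\le p^{c_t}$ with $\sum m_t=m$, and put $i_t:=p^{c_t}-m_t$. Then choose $0\le s_t\le i_t$ with $\sum s_t=s$. The product of the bundles of Lemma \ref{block} for $(m_t,i_t,s_t)$ has the required dimensions. By the K\"unneth formula it has $\bar q_\nu\ne0$.

Suppose that $l>m$. Then $\nu(p-1)\le h$, and we take $\mathbb P(L_1\oplus\C^m)\to\CP^h$. Along the section given by a trivial line, $T^v\pi$ restricts to $L_1\oplus\C^{m-1}$. So $\bar q_\nu$ restricts to $\pm x^{\nu(p-1)}\ne0$.

In both cases Lemma \ref{qbar} gives the first assertion. For the second, take the product of $S^1$ with the example for $h=0$.
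\hB

This completes the proof of Theorem \ref{B}.

\section{Application to the $e$-invariant}

A stable framing of $T^v\pi$ determines a smooth $K$-orientation $o$, defined by transgression to the trivial connection. The class $e(\pi):=\hat\pi_!(1)\in\hat K^{-n}(B)$ is the family version of Adams' $e$-invariant, see \cite[Sec.~6]{Bu1}.

\begin{theorem}\label{einv}
If $B$ is homotopy equivalent to a $CW$-complex of dimension at most $b$, then
$$N_k(n+b+1)\,(\hat\Psi^k-1)e(\pi)=0\qquad\mbox{in }\hat K^{-n}(B)\ .$$
For every value of $n+b$ the constant is optimal.
\end{theorem}
\proof
Let $v:=(\hat\Psi^k-1)e(\pi)$. By \cite[Thm.~6.1]{Bu1} it is annihilated by a power of $k$, so it suffices to localize at $p|k$. The homotopy formula gives $\hTd(o)=1$. By Theorem \ref{grr} and (\ref{chpsi}) we get
$$\hch(v)=(\psi-1)\int_{E/B}1=0\ .$$
Put $r:=\lceil(n+b)/2\rceil$ and $N:=p^{\lfloor r/(p-1)\rfloor}$, and choose $Z$ as in the proof of Theorem \ref{main}. Equation (\ref{onZ}), applied to the products $z\cup v$, shows that $Nv$ vanishes on $ku_{2r-1-n}(B)$. Since $2r-1-n\ge b-1$, we conclude from (\ref{bott}) and (\ref{dual}) that $Nv=0$ in $\hat K^{-n}(B)_{(p)}$.

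If $n+b$ is even, then optimality follows from the calculation in the proof of Theorem \ref{opt1}. If $n+b=2h+1$, consider the Hopf fibration $S^{2h+1}\to\CP^h$, framed by the circle action. It bounds the disc bundle of a Hopf line bundle, whose Chern class we denote by $x$. The first Chern class of the vertical bundle of the disc bundle, relative to the framing, is the Thom class. With $T(x):=x/(1-e^{-x})$ the bordism formula therefore gives $e(\pi)=\pm a((T(x)-1)/x)$. Hence
$$v=\pm a\Big(\frac{T(kx)-T(x)}{x}\Big)=\pm a\Big(\frac{f(u)-1}{u}\Big)\ ,\qquad u:=e^{-x}-1\ .$$
The kernel of $a$ on the even cohomology of $\CP^h$ is $\Z[u]/(u^{h+1})$. So the order of $v$ is the common denominator of the coefficients of $u,\dots,u^{h+1}$ in $f$. By (\ref{fcong}) its $p$-part is $p^{\lfloor(h+1)/(p-1)\rfloor}$ for every $p|k$. Thus $v$ has order exactly $N_k(2h+2)$.
\hB

\end{document}
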